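\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hh}{\widehat H}
\newcommand{\Hc}{\check H}
\newcommand{\Ch}{\widehat C}
\newcommand{\Cc}{\check C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\begin{document}

\begin{center}
{\LARGE\bf A short derivation of the coagulation-fragmentation
hierarchy and equation from split-merge dynamics\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12.5cm}
\small
Handa showed that the correlation measures of a split-merge process with
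homogeneous rates solve a hierarchy of equations, and that the limit points
of the rescaled processes solve the coagulation-fragmentation equation.
We give short proofs of both results. The first follows from one counting
identity. The second follows from one Lyapunov function, whose drift is
bounded above and whose sublevel sets are compact sets on which the right
side of the equation is continuous. The argument needs an initial moment of
half the order assumed before, and no continuity of the fragmentation rate.
\end{minipage}
\end{center}

\section{Introduction}

Suppose that clusters of sizes $x$ and $y$ merge at rate $K(x,y)$, and that
the reverse reaction is governed by a rate $F(x,y)$. When correlations are
neglected, the density of clusters of size $x$ obeys the
coagulation-fragmentation equation
\begin{align}
\partial_t c(x)={}&\frac12\int_0^x
 [K(y,x-y)c(y)c(x-y)-F(y,x-y)c(x)]\,dy \notag\\
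&-\int_0^\infty[K(x,y)c(x)c(y)-F(x,y)c(x+y)]\,dy. \label{cf}
\end{align}
To retain the correlations, Handa \cite{H} introduced the hierarchy
\begin{align}
\partial_t c_k(\bz)={}&
 \frac12\sum_l\int_0^{z_l}K(y,z_l-y)\,c_{k+1}(y,z_l-y,\bz^l)\,dy\notag\\
&-\frac12\sum_l\int_0^{z_l}F(y,z_l-y)\,dy\;c_k(\bz)\notag\\
&-\sum_l\int_0^\infty K(z_l,y)\,c_{k+1}(y,\bz)\,dy
 +\sum_l\int_0^\infty F(z_l,y)\,c_k(z_l+y,\bz^l)\,dy\notag\\
&-\sum_{l<m}K(z_l,z_m)\,c_k(\bz)
 +\sum_{l<m}F(z_l,z_m)\,c_{k-1}(z_l+z_m,\bz^{lm}). \label{hier}
\end{align}
Here $k\ge1$, the function $c_k$ is symmetric in $\bz=(z_1,\dots,z_k)$, and
superscripts indicate deleted coordinates. Finite systems with $F=0$ had been
treated by Escobedo and Pezzotti \cite{EP}. The rates in \cite{H} are
\begin{equation}\label{rates}
K(x,y)=xy\,\Hh(x,y),\qquad F(x,y)=(x+y)\,\Hc(x,y),
\end{equation}
where $\Hh$ and $\Hc$ are homogeneous of the same degree $\lambda\ge0$.
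Constant $\Hh$ and $\Hc$ give the split-merge dynamics of Mayer-Wolf,
Zeitouni and Zerner \cite{MWZZ} and Pitman \cite{P}.

Handa derives both equations from a Markov process which may have infinitely
many clusters. Its correlation measures solve \eqref{hier}
\cite[Theorem 3.2]{H}. After rescaling, its laws are relatively compact and
every limit point solves \eqref{cf} \cite[Theorems 5.4 and 5.7]{H}. We
reprove these three statements in full, as Theorems \ref{thm:hier},
\ref{thm:tight} and \ref{thm:limit}. The results of \cite{H} on reversible
cases are not needed for them and are not discussed here.

The larger saving is in the limit theorem. Its proof in \cite{H} uses
fractional moments of Poisson sums, time-integrated moment bounds obtained by
interpolation and a self-bounding inequality, and a five-step truncation
argument. Two observations make all of these unnecessary. First, when the
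drift of the moment of order $p=2+\lambda$ is estimated by an integral against
the mass distribution, the integrand is bounded above \emph{pointwise}. Mass
is conserved, so this moment minus a linear function of time is a
supermartingale. Second, although a cluster of size $x$ splits at a rate of
order $x^p$, the effect on a compactly supported test function is only
$o(x^p)$ as $x\to\infty$. A bound on the same moment therefore makes the weak
form of \eqref{cf} continuous, with no truncation of the rates.

As a result we need an initial moment of order $2+\lambda$ instead of
$4+2\lambda$, and $\Hc$ need not be continuous. A bounded term added to the
moment also keeps mass from escaping to size $0$, a point which the tightness
proof in \cite{H} leaves out. (See the remarks at the end of Section 5.)

Several ingredients are borrowed. The route through martingales, tightness and
identification of limits is that of Jeon \cite{Je}, Norris \cite{No}, and
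Eibeck and Wagner \cite{EW00,EW03}, and is followed in \cite{H} too. From
\cite{No,EW03} we take the idea of a weight against which the rates are small,
and from \cite{No} the use of subadditive weights. That strong fragmentation
absorbs the growth of moments caused by coagulation is known from da Costa
\cite{dC} and Escobedo, Lauren\c{c}ot, Mischler and Perthame \cite{ELMP}; the
same comparison of exponents underlies \cite[Proposition 4.5]{H}. The rules
for factorial measures in Section 3 are standard (see \cite{LP}). Apart from
textbook facts on jump processes and weak convergence, the only result we
quote is Jakubowski's tightness criterion \cite{Ja}.

Section 2 defines the process, and Section 3 derives the hierarchy. The
Lyapunov estimate is proved in Section 4 and applied to the limit theorem in
Section 5.

\section{The split-merge process on point configurations}

\subsection{Rates and notation}

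As in \cite{H}, the functions $\Hh,\Hc$ in \eqref{rates} are nonnegative,
symmetric and measurable on $(0,\infty)^2$, and the constants
\[
\Ch=\sup_{0<u<1}\Hh(u,1-u),\qquad
\Cc=\int_0^1h(u)\,du,\quad\text{where } h(u)=\Hc(u,1-u),
\]
are positive and finite. Put $p=2+\lambda$. By homogeneity,
$F(y,x-y)\,dy=x^ph(u)\,du$ under the substitution $y=ux$, and
\begin{equation}\label{growth}
K(x,y)\le\Ch\,xy(x+y)^\lambda,\qquad \int_0^xF(y,x-y)\,dy\le\Cc\,x^p .
\end{equation}

Let $\cM$ be the space of Radon measures on $(0,\infty)$ with the vague
topology, and $\cM_f$ the space of finite measures on $(0,\infty)$ with the
weak topology. Both are Polish. We write
\begin{gather*}
\la f,\zeta\ra=\int f\,d\zeta,\qquad \psi_a(x)=x^a,\qquad
|\zeta|=\la\psi_1,\zeta\ra,\\
\Box f(x,y)=f(x+y)-f(x)-f(y),
\end{gather*}
and call $|\zeta|$ the mass of $\zeta$. The symbols $B_c$, $C_c$ and $C_0$
denote the bounded Borel functions with compact support, the continuous
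functions with compact support, and the closure of $C_c$ in the supremum norm
$\|\cdot\|$. The domain is $(0,\infty)$ unless another is shown, so functions
in $C_0$ vanish at both $0$ and $\infty$.

\subsection{The generator and its martingales}

A summable family of cluster sizes $z_i>0$ is identified with the measure
$\eta=\sum_i\delta_{z_i}$. Let $\cN$ be the set of these measures, including
$0$. The factorial measure $\eta^{[k]}$ is the sum of
$\delta_{(z_{i_1},\dots,z_{i_k})}$ over all $k$-tuples of distinct indices;
$\eta^{[0]}$ is the unit mass on the empty tuple. The split-merge process
$\eta(t)$ on $\cN$ has generator
\begin{align}
L\Phi(\eta)={}&\frac12\int\eta^{[2]}(dx\,dy)\,K(x,y)
 [\Phi(\eta-\delta_x-\delta_y+\delta_{x+y})-\Phi(\eta)]\notag\\
&+\frac12\int\eta(dx)\int_0^xdy\,F(y,x-y)
 [\Phi(\eta-\delta_x+\delta_y+\delta_{x-y})-\Phi(\eta)]. \label{gen}
\end{align}
Every jump preserves mass, and by \eqref{growth} the total jump rate $q(\eta)$
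is at most $\frac12(\Ch+\Cc)|\eta|^p$. Given its initial state, $\eta(t)$ is
therefore a jump process with bounded rates (see \cite[Chapter 4, \S2]{EK}).

We use Dynkin's formula for such processes in the following form. Fix the
initial state. If a measurable function $\Phi$ is finite there, and no
possible jump changes it by more than a constant $J$, then
\begin{equation}\label{dynkin}
M(t)=\Phi(\eta(t))-\Phi(\eta(0))-\int_0^tL\Phi(\eta(s))\,ds
\end{equation}
is a martingale, being the compensated sum of the jumps of $\Phi$, and
\begin{equation}\label{var}
E[M(t)^2]\le J^2\,E\int_0^tq(\eta(s))\,ds .
\end{equation}

\section{Equations for the correlation measures}

Let $f\in B_c((0,\infty)^k)$. For $\bu\in(0,\infty)^{k-1}$, let
$f^{(1)}(x;\bu)$ be the sum of the values of $f$ over the $k$ ways of
inserting $x$ into $\bu$. For $\bv\in(0,\infty)^{k-2}$, let $f^{(2)}(x,y;\bv)$
be the sum over the $k(k-1)$ ways of inserting $x$ and $y$ into $\bv$. For a
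sequence $c=(c_n)$ of symmetric measures on $(0,\infty)^n$, set
\begin{align}
I_f(c)={}&\frac12\int c_{k+1}(dx\,dy\,d\bu)\,K(x,y)\,\Box f^{(1)}(x,y;\bu)
 \notag\\
&-\frac12\int c_k(dx\,d\bu)\int_0^xdy\,F(y,x-y)\,\Box f^{(1)}(y,x-y;\bu)
 \notag\\
&-\frac12\int c_k(dx\,dy\,d\bv)\,K(x,y)\,f^{(2)}(x,y;\bv)\notag\\
&+\frac12\int c_{k-1}(dx\,d\bv)\int_0^xdy\,F(y,x-y)\,f^{(2)}(y,x-y;\bv).
 \label{If}
\end{align}
Here $\Box$ acts on the first variable, and terms containing $f^{(2)}$ are
absent if $k=1$. This is the right side of \eqref{hier} tested against $f$.
Indeed, if $I_1-I_2-I_3+I_4-I_5+I_6$ denotes the six tested terms in their
order, then by the symmetry of $K$, $F$ and $c_n$ the four lines of \eqref{If}
are $I_1-I_3$, $I_4-I_2$, $-I_5$ and $I_6$.

Call a Borel function $g$ on $(0,\infty)^n$ \emph{moderate} if, for some $C$,
\[
|g(z_1,\dots,z_n)|\le Cz_1\cdots z_n(1+z_1+\dots+z_n)^{1+\lambda}.
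\]
Since $f$ has compact support, it is moderate, and $|f^{(1)}|\le C\prod u_i$
and $|f^{(2)}|\le C\prod v_i$ uniformly in the inserted variables. By
\eqref{growth}, every function integrated against a measure $c_n$ in
\eqref{If} is then moderate, even after $\Box$ is expanded and absolute values
are taken.

We call $c(t)=(c_n(t))_{n\ge1}$ a \emph{weak solution} of \eqref{hier} if
$\la|g|,c_n(t)\ra$ is locally bounded in $t$ for every $n$ and every moderate
$g$, and
\begin{equation}\label{weakhier}
\la f,c_k(t)\ra-\la f,c_k(0)\ra=\int_0^tI_f(c(s))\,ds
\qquad(k\ge1,\ f\in B_c((0,\infty)^k),\ t\ge0).
\end{equation}
Equation \eqref{weakhier} is (3.1) of \cite{H}. Our integrability condition
implies the admissibility required there, which concerns the functions
$f(\bz)$, $xyf(x+y,\bu)$ and $x(x^{1+\lambda}\vee1)g(\bu)$ with $f,g$ bounded
and compactly supported. All of these are moderate.

\begin{thm}\label{thm:hier}
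Let $K,F$ be any nonnegative symmetric measurable rates satisfying
\eqref{growth}, and suppose that $|\eta(0)|$ has finite moments of all orders.
Then the correlation measures $r_k(t)=E[\eta(t)^{[k]}]$ form a weak solution
of \eqref{hier}. This applies in particular
\begin{itemize}
\item[\rm(i)] to the homogeneous rates \eqref{rates};
\item[\rm(ii)] to processes of mass $1$ with $K=xy\,\widehat Q$ and
$F=(x+y)\check Q$, where $\widehat Q,\check Q$ are bounded, nonnegative,
symmetric and measurable on $\{x+y\le1\}$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\Phi(\eta)=\la f,\eta^{[k]}\ra$. Sorting $k$-tuples according to which of
the added points they contain gives, for $\sigma\in\cN$,
\begin{equation}\label{count}
\Phi(\sigma+\delta_{x+y})-\Phi(\sigma+\delta_x+\delta_y)
=\la\Box f^{(1)}(x,y;\cdot),\sigma^{[k-1]}\ra
 -\la f^{(2)}(x,y;\cdot),\sigma^{[k-2]}\ra .
\end{equation}
With $\sigma=\eta-\delta_x-\delta_y$ this is the first bracket in \eqref{gen}.
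With $\sigma=\eta-\delta_x$, and $(y,x-y)$ in place of $(x,y)$, it is minus
the second. Since distinct indices can be chosen one after another,
\[
\eta(dx)\,(\eta-\delta_x)^{[n]}=\eta^{[n+1]},\qquad
\eta^{[2]}(dx\,dy)\,(\eta-\delta_x-\delta_y)^{[n]}=\eta^{[n+2]}.
\]
Substituting \eqref{count} into \eqref{gen} therefore yields
$L\Phi(\eta)=I_f\big((\eta^{[n]})_{n\ge1}\big)$.

For moderate $g$, conservation of mass gives
\begin{equation}\label{dom}
\la|g|,\eta(t)^{[n]}\ra\le C|\eta(0)|^n(1+|\eta(0)|)^{1+\lambda},
\end{equation}
and the right side is integrable and independent of $t$. In particular the
sums above converge absolutely, and $\Phi$ is bounded on configurations of a
given mass. So \eqref{dynkin} has mean zero given $\eta(0)$. Averaging over
$\eta(0)$ gives \eqref{weakhier}, because $I_f$ is linear and \eqref{dom}
justifies Fubini's theorem. In case (ii), extend the rates by zero; then
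\eqref{growth} holds with $\lambda=0$.
\end{proof}

\section{Estimates for the rescaled processes}

\subsection{The rescaled models}

From now on the rates are those of \eqref{rates}. Let $\eta^N(t)$ be the
process with rates $K/N$ and $F$, and let $\xi^N(t)=\eta^N(t)/N$. We fix
$c_0\in\cM$ and assume that
\begin{equation}\label{init}
\la\psi_1+\psi_p,c_0\ra<\infty,\qquad
\eta^N(0)\text{ is a Poisson process with mean measure }Nc_0 .
\end{equation}
The hypotheses of \cite[Theorems 5.4 and 5.7]{H} imply \eqref{init}, since
$\psi_p\le\psi_1+\psi_{2p}$.

The right side of \eqref{cf}, tested against $f$, is
\[
A_f(\zeta)=\tfrac12\la K\,\Box f,\zeta^{\otimes2}\ra-\tfrac12\la Gf,\zeta\ra,
\qquad
Gf(x)=x^p\int_0^1h(u)\,\Box f(ux,(1-u)x)\,du .
\]
For a path $\zeta(\cdot)$ in $\cM$, the error in the weak form of \eqref{cf}
is
\[
R_f(\zeta,t)=\la f,\zeta(t)\ra-\la f,c_0\ra-\int_0^tA_f(\zeta(s))\,ds .
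\]
By \eqref{gen}, the generator $L^N$ of $\xi^N$ acts on linear functions by
\begin{equation}\label{LN}
L^N\la f,\cdot\ra(\zeta)
=\tfrac12\la K\,\Box f,\zeta^{(2)}\ra-\tfrac12\la Gf,\zeta\ra
\qquad(\zeta\in N^{-1}\cN),
\end{equation}
where $\zeta^{(2)}=N^{-2}(N\zeta)^{[2]}
=\zeta^{\otimes2}-N^{-1}\zeta(dx)\delta_x(dy)$.

\subsection{A Lyapunov function}

Let $\epsilon_0=1$. For $n\ge1$, use dominated convergence to choose
$\epsilon_n\in(0,2^{-n}]$ with $\int(x\wedge\epsilon_n)\,c_0(dx)\le2^{-n}$.
Define
\[
\phi(x)=\sum_{n\ge0}(x\wedge\epsilon_n),\qquad w=\phi+\psi_p,\qquad
V(\zeta)=\la w,\zeta\ra .
\]
Then $V(c_0)<\infty$. The function $\phi$ is continuous, nondecreasing and
subadditive, $x\wedge1\le\phi(x)\le2$, and $\phi(x)/x\to\infty$ as
$x\downarrow0$. Consequently $-2\le\Box\phi\le0$, and
\begin{equation}\label{w}
\psi_a\le w\quad(1\le a\le p),\qquad \psi_a/w\in C_0\quad(1\le a<p).
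\end{equation}
From \eqref{growth} we have
\begin{equation}\label{K}
K(x,y)\le2^\lambda\Ch\,(x^{p-1}y+xy^{p-1}),
\end{equation}
and hence
\begin{equation}\label{rho}
\rho(\zeta):=\tfrac12\la K,\zeta^{\otimes2}\ra+\tfrac12\Cc\la\psi_p,\zeta\ra
\le(2^\lambda\Ch|\zeta|+\Cc)V(\zeta),\qquad
|A_f(\zeta)|\le3\|f\|\rho(\zeta).
\end{equation}
Note that $|\zeta|\le V(\zeta)$, and that the total jump rate of $\xi^N$ at
$\zeta$ is at most $N\rho(\zeta)$. The following is our only moment estimate.

\begin{prop}\label{prop:drift}
For each $a>0$ there is $C_a\in[0,\infty)$ such that $L^NV(\zeta)\le C_a$ for
all $N$ and all $\zeta\in N^{-1}\cN$ with $|\zeta|\le a$ and $V(\zeta)<\infty$.
\end{prop}

\begin{proof}
Since $\Box\phi\le0$, we have $\Box w(x,y)\le(x+y)^p$, so that
\[
K(x,y)\,\Box w(x,y)\le\Ch xy(x+y)^{2p-2}
\le4^{p-1}\Ch\,xy\,(x^{2p-2}+y^{2p-2}).
\]
Since $\Box\phi\ge-2$,
\[
-\tfrac12Gw(x)\le\Cc x^p-\kappa x^{2p},\qquad
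\kappa=\frac12\int_0^1h(u)\big(1-u^p-(1-u)^p\big)\,du>0 .
\]
Insert these bounds in \eqref{LN} and use $0\le\zeta^{(2)}\le\zeta^{\otimes2}$
to get
\[
L^NV(\zeta)\le
\int\Big(4^{p-1}\Ch a\,x^{2p-2}+\Cc x^{p-1}-\kappa x^{2p-1}\Big)\,x\,\zeta(dx).
\]
The function in parentheses is bounded above, because its highest power has a
negative coefficient. The measure $x\,\zeta(dx)$ has total mass at most $a$.
\end{proof}

\begin{cor}\label{cor:est}
Let $T>0$ and $V^N_T=\sup_{t\le T}V(\xi^N(t))$. Then
\begin{itemize}
\item[\rm(i)] $\sup_NP(V_T^N>b)\to0$ as $b\to\infty$;
\item[\rm(ii)] for each $f\in C_c$, $\sup_{t\le T}|R_f(\xi^N,t)|\to0$ in
probability as $N\to\infty$.
\end{itemize}
\end{cor}

\begin{proof}
By Markov's inequality, $P(V(\xi^N(0))>a)\le V(c_0)/a$. Fix an initial state
$\zeta$ with $V(\zeta)\le a$, and write $P_\zeta,E_\zeta$ for the process
started there. Its mass is at most $a$ at all times, and the jumps of $V$ are
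at most $(2+(Na)^p)/N$ in absolute value. By \eqref{dynkin} and Proposition
\ref{prop:drift}, $V(\xi^N(t))+C_a(T-t)$ is a nonnegative supermartingale on
$[0,T]$. Hence
\begin{equation}\label{super}
P_\zeta(V_T^N>b)\le\frac{a+C_aT}{b},\qquad
E_\zeta V(\xi^N(t))\le a+C_aT\quad(t\le T).
\end{equation}
Thus $P(V_T^N>b)\le V(c_0)/a+(a+C_aT)/b$ for every $a$, which proves (i).

Let $M^N$ be the martingale \eqref{dynkin} of $\la f,\xi^N(t)\ra$. By
\eqref{LN},
\[
R_f(\xi^N,t)=\la f,\xi^N(0)-c_0\ra+M^N(t)
-\frac1{2N}\int_0^tds\int K(x,x)\,\Box f(x,x)\,\xi^N(s)(dx).
\]
The first term has mean zero and variance $\la f^2,c_0\ra/N$. Since
$K(x,x)\le2^\lambda\Ch w(x)$, the third is bounded on $[0,T]$ by a constant
times $V_T^N/N$, which tends to $0$ in probability by (i). For the second,
Doob's inequality, \eqref{var}, \eqref{rho} and \eqref{super} give
\[
E_\zeta\sup_{t\le T}M^N(t)^2
\le4\Big(\frac{3\|f\|}{N}\Big)^2NT\,(2^\lambda\Ch a+\Cc)(a+C_aT)
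\]
whenever $V(\zeta)\le a$. Letting $N\to\infty$ and then $a\to\infty$ proves
(ii).
\end{proof}

\section{Passage to the macroscopic equation}

\subsection{Tightness}

Write $\zeta^\star(dx)=x\,\zeta(dx)$ and $\nu_\star(dx)=x^{-1}\nu(dx)$, and
let $\mu^N(t)=\xi^N(t)^\star\in\cM_f$. The map $\nu\mapsto\nu_\star$ is
continuous from $\cM_f$ to $\cM$. By Corollary \ref{cor:est}(i), we need only
work on the sets
\[
S_b=\{\zeta\in\cM:\ V(\zeta)\le b\}.
\]

\begin{lem}\label{lem:S}
{\rm(i)} $S_b$ is compact in $\cM$, and
$S_b^\star=\{\zeta^\star:\zeta\in S_b\}$ is compact in $\cM_f$.

\noindent{\rm(ii)} If $\Hh$ is continuous and $f\in C_c$, then $A_f$ is
bounded and continuous on $S_b$.
\end{lem}

\begin{proof}
Since $w$ is positive and continuous, $S_b$ is vaguely closed and its members
are uniformly bounded on each compact set. So $S_b$ is compact. Let
$\zeta_n\to\zeta$ in $S_b$. The measures $w\zeta_n$ are bounded by $b$ in
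total and converge vaguely to $w\zeta$, so they converge against every
function in $C_0$. Their tensor squares then converge against every function
in $C_0((0,\infty)^2)$, where sums of products are dense. Thus
\begin{equation}\label{conv}
\begin{aligned}
\la g,\zeta_n\ra&\to\la g,\zeta\ra&&\text{if }g/w\in C_0,\\
\la g,\zeta_n^{\otimes2}\ra&\to\la g,\zeta^{\otimes2}\ra
 &&\text{if }g/(w\otimes w)\in C_0((0,\infty)^2).
\end{aligned}
\end{equation}
By \eqref{w}, the first line applies to $\psi_1$ times any bounded continuous
function. Hence $\zeta\mapsto\zeta^\star$ is continuous from $S_b$ to $\cM_f$,
which proves (i).

In (ii), boundedness follows from \eqref{rho}. By \eqref{K} and \eqref{w}, the
second line of \eqref{conv} applies to the continuous function $K\,\Box f$.
The first line applies to $Gf$. Indeed,
\[
\frac{Gf(x)}{w(x)}=\frac{x^p}{w(x)}
\int_0^1h(u)\,[f(x)-f(ux)-f((1-u)x)]\,du .
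\]
The factor $x^p/w(x)$ is continuous and at most $1$. For each $u\in(0,1)$ the
bracket belongs to $C_c$ as a function of $x$ and is bounded by $3\|f\|$. As
$h$ is integrable, the integral belongs to $C_0$ by dominated convergence.
\end{proof}

We recall Jakubowski's criterion \cite[Theorems 3.1 and 4.6]{Ja}. Let
$\mathcal X$ be a Polish space, and let $\mathbb F$ be a family of continuous
real functions on $\mathcal X$ which separates points and is closed under
addition. A sequence of processes $X^N$ is tight in the Skorohod space
$D([0,\infty),\mathcal X)$ provided that
\begin{itemize}
\item[(a)] for all $T,\epsilon>0$ there is a compact set $S\subset\mathcal X$
such that, for every $N$, $P(X^N(t)\in S\text{ for all }t\le T)\ge1-\epsilon$;
\item[(b)] for each $\Psi\in\mathbb F$, the processes $\Psi(X^N)$ are tight in
$D([0,\infty),\mathbb R)$.
\end{itemize}

\begin{thm}\label{thm:tight}
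Under \eqref{init}, the laws of $\mu^N$, $N\ge1$, on $D([0,\infty),\cM_f)$ are
relatively compact.
\end{thm}

\begin{proof}
Condition (a) holds with $S=S_b^\star$, by Corollary \ref{cor:est}(i) and
Lemma \ref{lem:S}(i). For (b), take the functions
$\nu\mapsto\la f,\nu_\star\ra$ with $f\in C_c$, and write
\[
\la f,\xi^N(t)\ra=\la f,c_0\ra+\int_0^tA_f(\xi^N(s))\,ds+R_f(\xi^N,t).
\]
By \eqref{rho} and Corollary \ref{cor:est}(i), the Lipschitz constants of the
integrals on each $[0,T]$ are bounded in probability. The integrals are
therefore tight in $C([0,\infty),\mathbb R)$ by the Arzel\`a--Ascoli theorem.
The last term tends to $0$ locally uniformly in probability, so (b) holds.
\end{proof}

\subsection{Identification of the limit laws}

\begin{thm}\label{thm:limit}
Assume \eqref{init} and that $\Hh$ is continuous. Let a subsequence
$\mu^{N_l}$ converge in distribution to $\mu$ in $D([0,\infty),\cM_f)$. Then
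$\xi^{N_l}$ converges in distribution to $\xi=\mu_\star$ in
$D([0,\infty),\cM)$. Almost surely, for all $f\in B_c$ and $t\ge0$,
\begin{align}
\la f,\xi(t)\ra-\la f,c_0\ra
={}&\frac12\int_0^tds\int\xi(s)^{\otimes2}(dx\,dy)\,K(x,y)\,\Box f(x,y)\notag\\
&-\frac12\int_0^tds\int\xi(s)(dx)\int_0^xdy\,F(y,x-y)\,\Box f(y,x-y),
\label{weakcf}
\end{align}
and the integrals converge absolutely.
\end{thm}

\begin{proof}
The first assertion follows from the continuity of $\nu\mapsto\nu_\star$.
Equation \eqref{weakcf} says that $R_f(\xi,t)=0$. Fix $f\in C_c$ and
$T,b,\epsilon>0$, and consider
\[
\Gamma=\{\zeta\in D([0,\infty),\cM):\ \zeta(t)\in S_b\text{ and }
|R_f(\zeta,t)|\le\epsilon\text{ for all }t<T\}.
\]
This set is closed. Indeed, if $\zeta_n\in\Gamma$ and $\zeta_n\to\zeta$, then
$\zeta_n(t)\to\zeta(t)$ for all but countably many $t$. For such $t<T$, Lemma
\ref{lem:S} and bounded convergence give $\zeta(t)\in S_b$ and
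$R_f(\zeta_n,t)\to R_f(\zeta,t)$. Right continuity extends both defining
conditions to all $t<T$. By the portmanteau theorem and Corollary
\ref{cor:est}(ii),
\[
P(\xi\in\Gamma)\ge\limsup_{l\to\infty}P(\xi^{N_l}\in\Gamma)
\ge1-\sup_NP(V_T^N>b).
\]
Let $\epsilon\to0$, then $b\to\infty$, then $T\to\infty$. We find that, almost
surely, $V(\xi(\cdot))$ is locally bounded and $R_f(\xi,\cdot)=0$.

Almost surely this holds simultaneously for all $f$ in a countable subset of
$C_c$ which determines Radon measures. Fix such a path and any $t\ge0$. By
\eqref{rho}, $\int_0^t\rho(\xi(s))\,ds<\infty$. So the integrals in
\eqref{weakcf} converge absolutely for every bounded Borel $f$, even after
$\Box f$ is expanded. Once the negative terms are moved across, \eqref{weakcf}
states that two Radon measures give $f$ the same integral. These measures agree
on a determining set, so they are equal, and \eqref{weakcf} holds for all
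$f\in B_c$.
\end{proof}

\noindent{\it Remarks.}
(i) The limit $\mu$ in Theorem \ref{thm:limit} is continuous and conserves
mass. Indeed, \eqref{weakcf} shows that $\xi$ is vaguely continuous with
$\xi(0)=c_0$, so $\mu(t-)=\mu(t)$. Also, the paths $\nu$ with $\la1,\nu(t)\ra$
constant form a closed subset of $D([0,\infty),\cM_f)$, so almost surely
$|\xi(t)|=|c_0|$ for all $t$. As in \cite{H}, no claim is made about
uniqueness of solutions.

(ii) The term $\phi$ in the weight controls small sizes. Lemma 5.2 of \cite{H}
asserts that bounds on $\la1,\nu\ra$ and $\la\psi_\gamma,\nu\ra$, for some
$\gamma>0$, define a compact subset of $\cM_f$. On $(0,\infty)$ this is not so,
as the sequence $\delta_{1/n}$ shows. The sets $S_b^\star$ are compact because
$\phi(x)/x\to\infty$ at $0$. Thus the tightness theorem of \cite{H} holds as
stated there.

\end{document}
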